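# Which theories of abelian groups are Borel complete?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paolini and Shelah proved that countable torsion-free abelian groups are Borel complete. We determine exactly which first-order theories of abelian groups are Borel complete. They are the theories with a model $A$ such that $\sup_p\dim(nA/pnA)=\infty$ for every $n\ge1$, and each of them admits a continuous faithful reduction from graphs. In particular, torsion-free groups remain Borel complete when the dimensions of the quotients $A/pA$ are prescribed to be any unbounded sequence of natural numbers. No bounded sequence works. We also determine which complete theories of abelian groups have Borel isomorphism. For example, isomorphism for $\mathrm{Th}(\mathbb Z,+)$ is complete analytic but not Borel complete.

## 1. Introduction

Let $\mathrm{Mod}(T)$ be the space of models of $T$ with universe $\omega$. A class of countable structures is *Borel complete* if isomorphism of graphs on $\omega$ is Borel reducible to its isomorphism relation [FS]. A reduction is *faithful* if the image of every isomorphism-invariant Borel set has Borel closure under isomorphism.

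### Previous results

Friedman and Stanley [FS] conjectured that torsion-free abelian groups are Borel complete. Hjorth [Hj] showed that their isomorphism relation is not Borel, and Downey and Montalbán [DM] showed that it is complete analytic. Paolini and Shelah [PS1] proved the conjecture. Other proofs are due to Laskowski and Ulrich [LU1] and to Crittenden and Harrison-Trainor [CH]. The strongest extensions known to us are the following.

* Paolini and Shelah [PS2] showed that their reduction is faithful, and noted that its values are models of $\mathrm{Th}(\mathbb Z^{(\omega)})$.
* Laskowski and Ulrich [LU1] showed that the class of all modules over a countable commutative ring is Borel complete unless the ring is an Artinian principal ideal ring.
* In 2026, Laskowski and Ulrich [LU2] showed that the complete theory $\mathrm{Th}(R^{(\omega)})$ is Borel complete whenever the countable ring $R$ fails the descending chain condition on pp-definable subgroups. This includes $\mathrm{Th}(\mathbb Z^{(\omega)})$.

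The complete theories in these results are theories of free modules of infinite rank. We treat all theories of abelian groups.

### New results

For an abelian group $A$ and a prime $p$, put
$$r_p(A)=\dim_{\mathbb F_p}A/pA\in\{0,1,2,\dots,\infty\}.$$
Call $A$

* **wide** if $\sup_p r_p(nA)=\infty$ for every $n\geq 1$;
* **thin** if $\sum_p r_p(nA)<\infty$ for some $n\ge1$;
* **intermediate** otherwise.

These properties depend only on $\mathrm{Th}(A)$, so we also apply the terms to complete theories.

**Theorem A.** *Let $T$ be a complete theory of infinite abelian groups.*

1. *If $T$ is wide, there is a continuous faithful reduction of graph isomorphism to isomorphism on $\mathrm{Mod}(T)$.*
2. *If $T$ is intermediate, isomorphism on $\mathrm{Mod}(T)$ is a complete analytic set, but $T$ is not Borel complete.*
3. *If $T$ is thin, isomorphism on $\mathrm{Mod}(T)$ is Borel.*

**Theorem B.** *The class of all countable abelian groups that are not wide is not Borel complete. Consequently, for any first-order theory $T$ of abelian groups, complete or not, the following are equivalent:*

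1. *$T$ is Borel complete;*
2. *$T$ is faithfully Borel complete;*
3. *$T$ has a wide model.*

A nonzero torsion-free group satisfies $nA\cong A$, and its theory is determined by the numbers $r_p(A)$. This gives a sharp form of the Paolini–Shelah theorem.

**Corollary C.** *Fix $d_p\in\{0,1,\dots,\infty\}$ for each prime $p$. The class of countable torsion-free abelian groups with $r_p(A)=d_p$ for all $p$ is Borel complete if and only if $\sup_p d_p=\infty$, and it is then faithfully Borel complete. Its isomorphism relation is Borel if and only if $\sum_p d_p<\infty$.*

If the $d_p$ are finite and unbounded, the theory is superstable, unlike $\mathrm{Th}(\mathbb Z^{(\omega)})$. The groups we construct can then be taken residually finite, all with profinite completion $\prod_p\mathbb Z_p^{d_p}$.

Theorem A also shows that the theories of $\bigoplus_k\mathbb Z/p^k$ and of $\bigoplus_p(\mathbb Z/p)^p$ are Borel complete. The theories of $\mathbb Z^d$, for $1\le d<\omega$, are not Borel complete, yet their isomorphism relations are not Borel. The first examples of first-order theories with this behaviour were found in [URL].

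### Method and credit

The main new ingredient is that every automorphism of a countable abelian group lifts to an infinite *unitriangular* integer matrix (Lemma 3.1). Such matrices act on arbitrary long finite sums of cyclic $\mathbb Z_{(p)}$-modules, so they act inside every wide theory. We do not use any earlier Borel completeness theorem for groups or modules.

We do use several known ideas. Coding subgroups by generic adic scalars goes back to Corner [Co], and it is used for Borel reductions in [SU, LU1, LU2]. Section 6 uses the familiar device of group trees; compare [So]. Our negative result combines a polynomial identity argument with a criterion from [LU3]. That criterion was used there to establish a similar bounded/unbounded threshold for cross-cutting equivalence relations.

## 2. Preliminaries

We use standard abelian group theory [Fu] and descriptive set theory [Ke]. For an abelian group $A$, let $t_pA$ be its $p$-primary torsion subgroup and let $A^1=\bigcap_{m\ge1}mA$. Call $A$ *Hausdorff* if $A^1=0$. The quotient $A/A^1$ is always Hausdorff.

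The completion $\widehat A=\varprojlim A/mA$ is a $\widehat{\mathbb Z}$-module, functorially in $A$. We regard a Hausdorff group as a subgroup of its completion.

Call $G$ a *$\mathbb Q$-extension* of a subgroup $H$ if $G/H$ is torsion-free and divisible. This relation is transitive. It implies that every map $H/mH\to G/mG$ is an isomorphism, so that $\widehat H=\widehat G$.

**Fact 2.1** (Szmielew [Sz]; see [Ho, Appendix A.2]). *The theory of an abelian group $A$ is determined by whether $A$ has bounded exponent, together with the dimensions (finite or $\infty$) of*
$$(p^kA)[p]/(p^{k+1}A)[p],\qquad p^kA/p^{k+1}A,\qquad (p^kA)[p]$$
*for all primes $p$ and all $k\ge 0$. Every complete theory of abelian groups has a countable model $D\oplus B$, where $D$ is divisible and $B$ is a direct sum of groups of the forms $\mathbb Z/p^k$ and $\mathbb Z_{(p)}$.*

We call $D\oplus B$ a *standard model*. The summands $\mathbb Z/p^k$ and $\mathbb Z_{(p)}$ in its given decomposition are its *$p$-summands*. They are cyclic modules over the localization $\mathbb Z_{(p)}$.

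Passing to a $\mathbb Q$-extension changes none of the displayed vector spaces. Hence:

**Fact 2.2.** *A $\mathbb Q$-extension of an abelian group of unbounded exponent is elementarily equivalent to it.*

Automorphism groups of countable structures carry the topology of pointwise convergence. Say that $S_\infty$ *divides* a topological group if some closed subgroup of it has a continuous homomorphism onto $S_\infty$.

**Fact 2.3** (Laskowski–Ulrich [LU3, Theorem 5.5]). *A sentence $\Phi$ of $L_{\omega_1,\omega}$ has a Borel complete expansion if and only if $S_\infty$ divides the automorphism group of some countable model of $\Phi$.*

We use only the consequence that a Borel complete sentence has such a model.

## 3. Coding graphs in linear algebra

Let $L=\bigoplus_{j<\omega}\mathbb Ze_j$ and $F_n=\bigoplus_{j\ge n}\mathbb Ze_j$. Let $\mathrm{UT}$ be the group of automorphisms of $L$ that map each $F_n$ onto itself and act trivially on each $F_n/F_{n+1}$.

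Let $W$ be a countable abelian group. Call a homomorphism $\varphi:L\to W$ *generic* if every $w\in W$ equals $\varphi(e_j)$ for infinitely many $j$. Such homomorphisms clearly exist.

**Lemma 3.1.** *If $\varphi:L\to W$ is generic and $\alpha\in\mathrm{Aut}(W)$, there is $g\in\mathrm{UT}$ with $\varphi g=\alpha\varphi$.*

*Proof.* Put $\varphi'=\alpha\varphi$. Partition $\omega=I\sqcup J$ so that each set $\{j:\varphi(e_j)=w\}$ meets both $I$ and $J$ in an infinite set. The same then holds for $\varphi'$. Define $\chi:L\to W$ by $\chi(e_i)=\varphi(e_i)$ for $i\in I$ and $\chi(e_j)=\varphi'(e_j)$ for $j\in J$.

For each $j\in J$, choose $i(j)\in I$ with $i(j)>j$ and
$$\varphi(e_{i(j)})=\varphi'(e_j)-\varphi(e_j).$$
Define $\nu\in\mathrm{End}(L)$ by $\nu e_j=e_{i(j)}$ for $j\in J$ and $\nu e_i=0$ for $i\in I$. Then $\nu^2=0$ and $\nu F_n\subseteq F_{n+1}$. So $1+\nu\in\mathrm{UT}$, with inverse $1-\nu$, and $\varphi(1+\nu)=\chi$.

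Exchanging the roles of $(\varphi,I)$ and $(\varphi',J)$ gives $1+\nu'\in\mathrm{UT}$ with $\varphi'(1+\nu')=\chi$. Take $g=(1+\nu)(1+\nu')^{-1}$. ∎

A *system* is a countable $\mathbb Q$-vector space with countably many named endomorphisms and named subspaces. Isomorphisms of systems must respect all the names. When the space is presented as a direct sum, we always name the projections onto the summands. We regard a linear map between two summands as an endomorphism by extending it by zero.

The *double* of a system $N$ is the space $N\oplus N$, with no named endomorphisms and with the following named subspaces:

* $N\oplus0$, $0\oplus N$ and the diagonal;
* the graph of each named endomorphism of $N$;
* $V\oplus0$ for each named subspace $V$ of $N$.

The isomorphisms between two doubles are exactly the maps $f\oplus f$, where $f$ is an isomorphism between the original systems.

Let $\Gamma_0\leftarrow\Gamma_1\leftarrow\cdots$ be an inverse sequence of countable bi-orderable groups. Its *tower system* is $\bigoplus_n\mathbb Q[\Gamma_n]$. Here we name the induced maps $\mathbb Q[\Gamma_{n+1}]\to\mathbb Q[\Gamma_n]$ and, on each $\mathbb Q[\Gamma_n]$, right multiplication by every element of $\Gamma_n$.

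**Lemma 3.2.** *The automorphisms of the tower system are exactly the maps that act on each $\mathbb Q[\Gamma_n]$ as left multiplication by $qg_n$, where $q\in\mathbb Q^\times$ and $(g_n)\in\varprojlim\Gamma_n$.*

*Proof.* These maps are clearly automorphisms. Conversely, an automorphism preserves each $\mathbb Q[\Gamma_n]$ and commutes with right multiplication. So it acts there as left multiplication by a unit $u_n$.

By Higman's classical argument, $u_n=q_ng_n$ with $q_n\in\mathbb Q^\times$ and $g_n\in\Gamma_n$. Indeed, in a product of two nonzero elements, neither the product of the largest terms nor the product of the smallest terms can cancel. These two products are distinct unless both factors have a single term.

Finally, $u_{n+1}$ maps to $u_n$. Hence $q_n$ is constant and $(g_n)\in\varprojlim\Gamma_n$. ∎

We give the set of subsets of a countable set its usual product topology.

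**Proposition 3.3.** *There are a system $N$ and a continuous injection $E\mapsto N_E$ from graphs on $\omega$ to subspaces of $N$ with the following property. The images of $N_E$ under automorphisms of $N$ are exactly the subspaces $N_{E'}$ with $E'\cong E$.*

*Proof.* Let $\Gamma_n$ be the unitriangular group of $L/F_n=\mathbb Z^n$, with the natural maps $\Gamma_{n+1}\to\Gamma_n$. These groups are countable, torsion-free and nilpotent, hence bi-orderable. Put $X=L\times L$ and $X_n=\mathbb Z^n\times\mathbb Z^n$, with the diagonal actions of $\mathrm{UT}$ and $\Gamma_n$. Let $\rho_n:X\to X_n$ be the quotient map.

Write $\mathbb Q[Y]$ for the vector space with basis $\{[y]:y\in Y\}$, and set
$$N=\bigoplus_n\mathbb Q[\Gamma_n]\ \oplus\ \bigoplus_n\mathbb Q[X_n]\ \oplus\ \mathbb Q[X].$$
We name the following maps:

* the maps of the tower system;
* the linear extensions $\rho_n:\mathbb Q[X]\to\mathbb Q[X_n]$;
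* for each $n$ and $y\in X_n$, the map $\mathrm{ev}_y:\mathbb Q[\Gamma_n]\to\mathbb Q[X_n]$ given by $[h]\mapsto[hy]$.

Fix a generic $\varphi:L\to\bigoplus_{i<\omega}\mathbb Zz_i$ and put $P_i=\varphi^{-1}(z_i)$. These sets are nonempty and pairwise disjoint. For a binary relation $E$ on $\omega$, put
$$X_E=\bigcup_{(i,j)\in E}P_i\times P_j,\qquad N_E=\mathbb Q[X_E].$$
We complete the definition of $N$ by naming the subspace $N_\Delta$, where $\Delta$ is equality on $\omega$. The map $E\mapsto N_E$ is injective. It is continuous because membership of a given vector in $N_E$ depends on finitely many edges.

Let $f\in\mathrm{Aut}(N)$, and let $q$ and $(g_n)$ be given by Lemma 3.2. Since $f$ commutes with $\mathrm{ev}_y$, we have $f[y]=q[g_ny]$ for $y\in X_n$. Hence, for $x\in X$ and all $n$,
$$\rho_n(f[x])=q[g_n\rho_n(x)].$$
For large $n$, the map $\rho_n$ is injective on the finite support of $f[x]$. It follows that $f[x]=q[x']$ for some $x'\in X$ with $\rho_n(x')=g_n\rho_n(x)$ for all $n$.

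Thus the automorphism of $\mathbb Z^\omega=\varprojlim\mathbb Z^n$ defined by $(g_n)$ maps $L$ into $L$. The same argument for $f^{-1}$ shows that it maps $L$ onto $L$. So it restricts to some $g\in\mathrm{UT}$, and $f[x]=q[gx]$ for all $x\in X$.

Since $f$ preserves $N_\Delta$, we have $gX_\Delta=X_\Delta$. Therefore $gP_i=P_{\sigma(i)}$ for some permutation $\sigma$ of $\omega$. Then $f(N_E)=N_{\sigma E}$ for every $E$.

Conversely, let $\sigma$ be any permutation of $\omega$. Lemma 3.1 gives $g\in\mathrm{UT}$ with $gP_i=P_{\sigma(i)}$ for all $i$. Let $g$ act naturally on $X$ and on each $X_n$, and on each $\Gamma_n$ by left multiplication by its image. This defines an automorphism of $N$ taking $N_E$ to $N_{\sigma E}$. ∎

## 4. Two constructions of $\mathbb Q$-extensions

The first construction produces a $\mathbb Q$-extension to which prescribed automorphisms lift.

**Lemma 4.1.** *Let $B=\bigoplus_{k\ge0}B_k$ be a countable Hausdorff group and $M$ a countable free abelian group. Let $\theta_k:M\to B_k$, for $k\ge1$, be homomorphisms such that*

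$(*)$ *for every nonzero $v\in M$, there are infinitely many $k$ with $k!\,\theta_k(v)\ne0$.*

*Call $g\in\mathrm{Aut}(M)$ compatible if for each $k\ge1$ there is $\beta_k\in\mathrm{Aut}(B_k)$ with $\beta_k\theta_k=\theta_kg$.*

*Then there are a countable Hausdorff group $H\supseteq B$ and a surjection $\psi:H\to M\otimes\mathbb Q$ with kernel $B$, such that for every compatible $g$ there is $\tilde g\in\mathrm{Aut}(H)$ with $\psi\tilde g=(g\otimes1)\psi$.*

*Proof.* We work in the Hausdorff group $\prod_kB_k$. For $m\ge1$ and $v\in M$, let $s_m(v)$ have $k$-th coordinate $(k!/m!)\theta_k(v)$ for $k\ge m$, and $0$ for $k<m$. Then
$$s_m(v)=\theta_m(v)+(m+1)s_{m+1}(v).$$
By $(*)$, we have $s_m(v)\in B$ only if $v=0$. So the groups $B\oplus s_m(M)$ form an increasing chain. Let $H$ be its union. The formulas $\psi(b+s_m(v))=v/m!$ are consistent with one another, and they define a surjection with kernel $B$.

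If $g$ is compatible, the automorphism $(\mathrm{id},\beta_1,\beta_2,\dots)$ of the product maps $B$ onto $B$ and sends $s_m(v)$ to $s_m(gv)$. Its restriction to $H$ is the required $\tilde g$. ∎

The second construction makes a sequence of subgroups recoverable from the group structure alone. For the rest of this section, fix a countable Hausdorff group $H$. It may have torsion.

**Lemma 4.2.** *There is $\gamma=(\gamma_i)_{i<\omega}\in\widehat{\mathbb Z}^{\,\omega}$ with the following property. If $P$ is a polynomial in $t_0,t_1,\dots$ with coefficients in $H$, and $P(\gamma)=0$ in $\widehat H$, then all coefficients of $P$ are torsion.*

*Proof.* Fix $P$ with a coefficient of infinite order. Its zero set in $\widehat{\mathbb Z}^{\,\omega}$ is closed, because vanishing in $H/mH$ is a clopen condition for each $m$.

Suppose the zero set has nonempty interior. Then $P$ vanishes whenever its finitely many variables take integer values in certain prescribed residue classes. So the image of $P$, as a polynomial with coefficients in $H\otimes\mathbb Q$, vanishes on a product of infinite sets of integers. That image is therefore zero, a contradiction.

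There are only countably many $P$, so the Baire category theorem gives $\gamma$. ∎

Fix such a $\gamma$. Recall that $\widehat{\mathbb Z}/\mathbb Z$ is a $\mathbb Q$-vector space. Let $\bar\gamma_i$ be the image of $\gamma_i$ in it, and let $R_i\le\widehat{\mathbb Z}$ be the preimage of $\mathbb Q\bar\gamma_i$.

A *tagging* of $H$ is a sequence $U=(U_i)_{i<\omega}$ of subgroups such that $U_0=H$ and every $H/U_i$ is torsion-free. In particular, each $U_i$ contains the torsion subgroup of $H$. Define
$$G(U)=\sum_iR_iU_i\le\widehat H,$$
the subgroup generated by all $ru$ with $r\in R_i$ and $u\in U_i$. It is countable and Hausdorff, and it contains $H$. Each of its elements has a positive multiple of the form
$$h+\sum_i\gamma_iu_i\qquad(h\in H,\ u_i\in U_i,\text{ finite sum}).\tag{1}$$
Let $G_{\max}=G(H,H,\dots)$.

**Proposition 4.3.** *Let $U$ and $U'$ be taggings of $H$.*

(a) *$G(U)$ is a $\mathbb Q$-extension of $H$.*

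(b) *$U_j=\{x\in G(U):\gamma_jx\in G(U)\}$ for each $j$, where $\gamma_jx$ is computed in the completion of $G(U)$.*

(c) *$G(U)\cong G(U')$ if and only if some automorphism of $H$ maps $U_j$ onto $U'_j$ for all $j$.*

(d) *The subgroup $G(U)$ of $G_{\max}$ depends continuously on $U$.*

*Proof.* (a) Multiplication induces a homomorphism
$$\mu:(\widehat{\mathbb Z}/\mathbb Z)\otimes H\to\widehat H/H,$$
whose domain is a $\mathbb Q$-vector space. We have $G(U)/H=\mu(Y)$, where $Y$ is the $\mathbb Q$-span of the tensors $\bar\gamma_i\otimes u$ with $u\in U_i$. It suffices to show that $\mu$ is injective on $Y$.

Suppose $y\in Y$ and $\mu(y)=0$. Choose $m\geq1$ with $my=\sum_i\bar\gamma_i\otimes u_i$. Then $\sum_i\gamma_iu_i\in H$, so each $u_i$ is torsion by Lemma 4.2. Hence $my=0$, and so $y=0$.

(b) By (a), the completion of $G(U)$ is $\widehat H$. The canonical map $G(U)\to\widehat H$ is the inclusion: if $x=h+mx'$ with $h\in H$ and $x'\in G(U)$, then both maps give $x$ the coordinate $h+mH$ in $H/mH$.

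The inclusion $\subseteq$ in (b) is clear. For the converse, suppose $x$ and $\gamma_jx$ lie in $G(U)$. By (1), there is $m\ge1$ with
$$mx=h+\sum_i\gamma_iu_i,\qquad m\gamma_jx=h'+\sum_i\gamma_iu'_i,$$
where $h,h'\in H$ and $u_i,u_i'\in U_i$. Thus
$$\sum_i\gamma_j\gamma_iu_i+\gamma_jh-\sum_i\gamma_iu'_i-h'=0.$$
By Lemma 4.2, all the $u_i$ are torsion, and so is $h-u'_j$. Hence a positive multiple of $x$ lies in $U_j$. Since $G(U)/H$ and $H/U_j$ are torsion-free, $x\in U_j$.

(c) An isomorphism $G(U)\to G(U')$ extends to a $\widehat{\mathbb Z}$-linear isomorphism of the completions. By (b) it maps each $U_j$ onto $U'_j$, and in particular it maps $H=U_0$ onto $H$. Conversely, an automorphism of $H$ taking $U$ to $U'$ extends to a $\widehat{\mathbb Z}$-linear automorphism of $\widehat H$. This extension maps $G(U)$ onto $G(U')$.

(d) Fix $x\in G_{\max}$ and write $mx=h+\sum_{i<k}\gamma_ih_i$ with $m\ge 1$ and $h,h_i\in H$. We claim that $x\in G(U)$ if and only if $h_i\in U_i$ for all $i<k$. This is a clopen condition on $U$.

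If the condition holds, then $mx\in G(U)$. Since $G(U)/H$ is a $\mathbb Q$-subspace of $G_{\max}/H$, we get $x\in G(U)$. Conversely, if $x\in G(U)$, write $m'x=h'+\sum\gamma_iu_i$ as in (1). By Lemma 4.2, each $m'h_i-mu_i$ is torsion. Hence $h_i\in U_i$. ∎

**Remark 4.4.** Suppose $D\oplus B$ is a standard model of $T$, the group $B$ has unbounded exponent, and $H$ is a $\mathbb Q$-extension of $B$. Then $D\oplus G(U)\models T$, by Proposition 4.3(a) and Fact 2.2.

Fix an enumeration of $D\oplus G_{\max}$, and list the infinite subgroup $D\oplus G(U)$ in the induced order. This makes $D\oplus G(U)$ an element of $\mathrm{Mod}(T)$. By Proposition 4.3(d), it depends continuously on $U$.

## 5. Wide theories: proof of Theorem A(1)

Let $A=D\oplus B$ be a standard model of a wide theory $T$.

**Lemma 5.1.** *For every countable $\mathbb Q$-vector space $W$, there are a countable Hausdorff $\mathbb Q$-extension $H$ of $B$ and a surjection $\Psi:H\to W$ such that every automorphism of $W$ lifts to an automorphism of $H$.*

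*Proof.* The number $r_p(nA)$ counts the $p$-summands of $B$ that are not killed by $n$. If $n=c!$, all such summands have order greater than $c$, possibly infinite. By wideness, we can therefore choose recursively, for each $k\ge1$, a prime $p_k$ and $k$ previously unused $p_k$-summands, each of order greater than $k\cdot k!$. The primes $p_k$ need not be distinct. Let $B_k$ be the sum of the summands chosen at step $k$, and let $B_0$ be the sum of those never chosen.

Fix $k\ge 1$ and put $p=p_k$. The ideals of $\mathbb Z_{(p)}$ form a chain, so we may write
$$B_k=\bigoplus_{j<k}\mathbb Z_{(p)}b_j,\qquad \mathrm{Ann}(b_0)\subseteq\dots\subseteq\mathrm{Ann}(b_{k-1}).$$
Define $\theta_k:L\to B_k$ by $e_j\mapsto b_j$ for $j<k$ and $e_j\mapsto0$ for $j\ge k$.

If $v\in L$ has $j$-th coordinate $a\ne0$, then $k!\,\theta_k(v)\ne0$ for all $k>\max(j,|a|)$. So $(*)$ holds.

Every $g\in\mathrm{UT}$ is compatible. Indeed, $g$ induces a unitriangular automorphism of $\mathbb Z_{(p)}^k$. By the ordering of the annihilators, this automorphism and its inverse both preserve $\bigoplus_{j<k}\mathrm{Ann}(b_j)e_j$. It therefore induces an automorphism $\beta_k$ of $B_k$, and $\beta_k\theta_k=\theta_kg$.

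Let $\psi:H\to L\otimes\mathbb Q$ be given by Lemma 4.1. Choose a generic $\varphi:L\to W$, extend it linearly to $L\otimes\mathbb Q$, and put $\Psi=\varphi\psi$. An automorphism of $W$ lifts to $\mathrm{UT}$ by Lemma 3.1, and from there to $H$ by Lemma 4.1. ∎

### The reduction

Take $N$ from Proposition 3.3, and let $W=N\oplus N$ be its double. Take $H$ and $\Psi$ from Lemma 5.1, and fix $\gamma$ for $H$ as in Section 4. For a graph $E$, define a tagging $U(E)$ of $H$ by
$$U_0=H,\qquad U_1(E)=\Psi^{-1}(N_E\oplus0),\qquad U_2=\ker\Psi,$$
and by letting $U_3,U_4,\dots$ list the preimages of the named subspaces of $W$. Only $U_1$ depends on $E$.

An automorphism of $(H;U_i)_{i\ge2}$ induces an automorphism of the double $W$, that is, a map $f\oplus f$ with $f\in\mathrm{Aut}(N)$. By Lemma 5.1, every such map arises in this way. Proposition 3.3 now gives:

$(\dagger)$ The images of $U_1(E)$ under automorphisms of $(H;U_i)_{i\ge2}$ are exactly the subgroups $U_1(E')$ with $E'\cong E$.

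Put $\mathbf F(E)=D\oplus G(U(E))$. By Remark 4.4, $\mathbf F$ is a continuous map into $\mathrm{Mod}(T)$. Since $G(U(E))$ is Hausdorff, $\mathbf F(E)^1=D$. Therefore, by Proposition 4.3(c) and $(\dagger)$,
$$\mathbf F(E)\cong\mathbf F(E')\iff G(U(E))\cong G(U(E'))\iff E\cong E'.$$

### Faithfulness

Let $\mathcal X$ be an invariant Borel set of graphs, and let $\mathcal Y$ be the closure of $\mathbf F(\mathcal X)$ under isomorphism. The set $\mathcal Y$ is analytic. By Suslin's theorem, it suffices to show that it is coanalytic.

For a countable abelian group $C$, put $G=C/C^1$ and $V_i=\{x\in G:\gamma_ix\in G\}$, computed in $\widehat G$. We claim that $C\in\mathcal Y$ if and only if the following conditions hold.

1. $C^1\cong D$.
2. $G$ is a $\mathbb Q$-extension of $V_0$, every $V_i$ is contained in $V_0$, and $G=\sum_iR_iV_i$ in $\widehat G$.
3. $(V_0;V_i)_{i\ge2}\cong(H;U_i)_{i\ge2}$.
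4. Every isomorphism as in condition 3 maps $V_1$ to a member of $\{U_1(E):E\in\mathcal X\}$.

The conditions are necessary by Proposition 4.3(a), (b) and $(\dagger)$. Conversely, suppose they hold. Condition 1 gives $C\cong D\oplus G$, since divisible subgroups are direct summands. By conditions 3 and 4, some isomorphism $V_0\to H$ takes $(V_i)_i$ to $U(E)$ with $E\in\mathcal X$. By condition 2, it extends to a $\widehat{\mathbb Z}$-linear isomorphism $\widehat G=\widehat{V_0}\to\widehat H$ that maps $G$ onto $G(U(E))$. Hence $C\cong\mathbf F(E)$, which proves the claim.

For fixed $r_1,\dots,r_l\in\widehat{\mathbb Z}$, the relation $y=\sum r_jx_j$ on $G$ is a countable conjunction of congruences modulo the subgroups $mG$. The groups $R_i$ are countable. So $C^1$, $G$ and the $V_i$ depend on $C$ in a Borel way, and condition 2 is Borel. Conditions 1 and 3 are Borel because the isomorphism class of a fixed countable structure is Borel.

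Finally, $\{U_1(E):E\in\mathcal X\}$ is an injective continuous image of a Borel set, so it is Borel. Hence condition 4 is coanalytic. This completes the proof of Theorem A(1). ∎

## 6. Complete analytic isomorphism

**Proposition 6.1.** *If $A\neq pA$ for infinitely many primes $p$, then isomorphism on $\mathrm{Mod}(\mathrm{Th}(A))$ is complete analytic.*

*Proof.* Isomorphism is analytic. We reduce to it the complete analytic set of nonempty trees $S\subseteq\omega^{<\omega}$ that have an infinite branch.

**Step 1: trees to systems.** Let $\Gamma_n$ be the free abelian group on $\{x_s:s\in\omega^n\}$, written multiplicatively. Map $\Gamma_{n+1}\to\Gamma_n$ by $x_s\mapsto x_{s\restriction n}$, and let $N$ be the tower system.

For a tree $S$, let $\Gamma_n^S$ be generated by $\{x_s:s\in S\cap\omega^n\}$. For $\varepsilon\in\{0,1\}$, let $N^\varepsilon_S$ be $N$ with two further named subspaces:
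$$\bigoplus_n\mathbb Q[\Gamma_n^S]\qquad\text{and}\qquad\mathbb Q\,x_\emptyset^{\,\varepsilon}\subseteq\mathbb Q[\Gamma_0].$$

If $\eta$ is an infinite branch of $S$, then multiplication by $x_{\eta\restriction n}$ on each $\mathbb Q[\Gamma_n]$ is an isomorphism $N_S^0\to N_S^1$.

Conversely, by Lemma 3.2, an isomorphism $N_S^0\to N^1_S$ yields $(g_n)\in\varprojlim\Gamma_n$ with $g_n\in\Gamma_n^S$ and $g_0=x_\emptyset$. Write $g_n=\prod_{s\in\omega^n}x_s^{a_s}$. Then $a_\emptyset=1$ and $a_s=\sum_ja_{s^\frown j}$, and $a_s\ne0$ implies $s\in S$. Every node with nonzero exponent thus has a child with nonzero exponent. So $S$ has an infinite branch.

**Step 2: systems to groups.** Let $D\oplus B$ be a standard model of $\mathrm{Th}(A)$. It has $p$-summands for infinitely many $p$. Let $M$ be the direct sum of two copies of $\bigoplus_n\mathbb Z[\Gamma_n]$, so that $M\otimes\mathbb Q=N\oplus N$. List the nonzero elements of $M$ as $v_1,v_2,\dots$, each occurring infinitely often.

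For each $k$, choose a coordinate projection $M\to\mathbb Z[\Gamma_{n(k)}]$ that does not kill $v_k$. The image of $v_k$ is a nonzero Laurent polynomial. Substitute positive integers for the variables, all but finitely many equal to $1$, so that this polynomial takes a nonzero value. Projection followed by substitution is an additive map $\chi_k:M\to\mathbb Q$ with $\chi_k(v_k)\ne0$.

Choose a prime $p_k>k$, different from the earlier ones, such that:

* $B$ has a $p_k$-summand $B_k=\mathbb Z_{(p_k)}b_k$;
* $\chi_k(v_k)$ and all the substituted integers are units of $\mathbb Z_{(p_k)}$.

Then $\chi_k(M)\subseteq\mathbb Z_{(p_k)}$, and we define $\theta_k(v)=\chi_k(v)b_k$. Let $B_0$ be the sum of the remaining summands. Since $k!\,\theta_k(v_k)\ne0$, condition $(*)$ holds.

For any $(g_n)\in\prod_n\Gamma_n$, multiplication by $g_n$ on both copies of each $\mathbb Z[\Gamma_n]$ is a compatible automorphism of $M$. This is because it multiplies each $\chi_k$ by a unit of $\mathbb Z_{(p_k)}$.

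Take $\psi:H\to N\oplus N$ from Lemma 4.1. Let $U^\varepsilon(S)$ be the tagging of $H$ consisting of $H$, $\ker\psi$, and the preimages of the named subspaces of the double of $N_S^\varepsilon$, in a fixed order.

If $G(U^0(S))\cong G(U^1(S))$, then $N^0_S\cong N^1_S$ by Proposition 4.3(c), so $S$ has an infinite branch. Conversely, if $S$ has an infinite branch, the double of the isomorphism from Step 1 comes from a compatible automorphism of $M$. It lifts to $H$, and so $G(U^0(S))\cong G(U^1(S))$.

Both groups are Hausdorff, so adding the summand $D$ does not affect whether they are isomorphic. By Remark 4.4,
$$S\mapsto\big(D\oplus G(U^0(S)),\ D\oplus G(U^1(S))\big)$$
is the required continuous reduction. ∎

## 7. Upper bounds

We first split off a part of the group that is classified by numerical invariants.

**Lemma 7.1.** *Let $n\ge1$, and let $A$ be an abelian group with $r_p(nA)<\infty$ for all $p$. Put*
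$$A_*=A^1+\sum_{p\mid n}t_pA,\qquad K=A/A_*.$$
*Then $A\cong A_*\oplus K$, and $A_*$ is the direct sum of a divisible group and a bounded group. Moreover, $K$ is Hausdorff and $r_p(K)\le r_p(nA)$ for all $p$.*

*Proof.* Write $A=D\oplus A'$ with $D$ divisible and $A'$ reduced. Fix a prime $p$, and let $C$ be a basic subgroup of $t_pA'$. Thus $C$ is a direct sum of cyclic groups, it is pure in $A$, and $t_pA'/C$ is divisible.

By purity, $nC/pnC$ embeds in $nA/pnA$. So $n$ kills all but finitely many of the cyclic summands of $C$, and $C$ is bounded. A bounded pure subgroup is a direct summand. Since $A'$ is reduced, it follows that $t_pA'=C$. Choose $e$ with $p^et_pA'=0$.

Let $x\in(A')^1$. For each $m\ge1$, choose $y_m\in A'$ with $p^{e+1}my_m=x$. Then $my_m-y_1\in t_pA'$, so $p^ey_1=mp^ey_m$. Hence $p^ey_1\in(A')^1$, and $x=p(p^ey_1)$. As $p$ was arbitrary, $(A')^1$ is divisible, and therefore zero. So $A'$ is Hausdorff and $A^1=D$.

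The subgroup $\sum_{p\mid n}t_pA'$ is bounded and pure, so it has a complement $K'$ in $A'$. Then $A_*=D\oplus\sum_{p\mid n}t_pA'$ and $A=A_*\oplus K'$. In particular $K\cong K'$ is Hausdorff. Multiplication by $n$ is injective on $K'$, so $K\cong nK'$, which is a direct summand of $nA$. This gives the inequality. ∎

For countable $A$, the group $A_*$ is determined up to isomorphism by the multiplicities of its summands $\mathbb Q$, $\mathbb Z(p^\infty)$ and $\mathbb Z/p^k$. For fixed $n$, these multiplicities are Borel functions of $A$. Code them by $\iota(A)\in2^\omega$. The quotient $K=K(A)$ also depends on $A$ in a Borel way. For countable groups $A$ and $A'$ satisfying the hypothesis of the lemma with the same $n$, we have
$$A\cong A'\iff \iota(A)=\iota(A')\ \text{ and }\ K(A)\cong K(A').\tag{2}$$

**Lemma 7.2.** *If $K$ is a countable Hausdorff group with $r_p(K)\le d<\infty$ for all $p$, then $S_\infty$ does not divide $\mathrm{Aut}(K)$.*

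*Proof.* Put $k=d^2+1$. We first show that $\mathrm{End}(K)$ satisfies the identity
$$\sum_{\tau\in\mathrm{Sym}(k)}\mathrm{sgn}(\tau)\,u_{\tau(k-1)}\cdots u_{\tau(1)}u_{\tau(0)}=0.\tag{3}$$
The left side is multilinear and alternating in more than $d^2$ variables, so (3) holds in $M_d(\mathbb Z)$. Each $K/mK$ is generated by $d$ elements, so its endomorphism ring is a quotient of a subring of $M_d(\mathbb Z)$. Hence, for $u_0,\dots,u_{k-1}\in\mathrm{End}(K)$, the left side of (3) maps $K$ into $\bigcap_mmK=0$.

Now suppose that $\Lambda\le\mathrm{Aut}(K)$ is closed and that $\pi:\Lambda\to S_\infty$ is a continuous surjective homomorphism. By the open mapping theorem for Polish groups, $\pi$ is open. We will contradict (3) by a staircase argument.

For finite $C\subseteq K$, let $\Lambda_C$ be its pointwise stabilizer in $\Lambda$. Let $s(C)$ be the set of points of $\omega$ whose $\pi(\Lambda_C)$-orbit is finite. We use four properties of $s$.

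* The set $s(C)$ is finite, because the open subgroup $\pi(\Lambda_C)$ contains the pointwise stabilizer of a finite set.
* If $C\subseteq\langle C'\rangle$, then $s(C)\subseteq s(C')$.
* For $g\in\Lambda$, we have $s(gC)=\pi(g)s(C)$.
* We have $s(\emptyset)=\emptyset$, while $s(C)\ne\emptyset$ for some $C$ by continuity of $\pi$.

By the last property, there are a finite set $C_0$ and an element $b_0$ with $s(C_0)\subsetneq s(C_0\cup\{b_0\})$. We construct $b_j\in K$ and $g_j\in\Lambda$ recursively. Writing $C_j=C_0\cup\{b_0,\dots,b_{j-1}\}$, we maintain the condition $s(C_j)\subsetneq s(C_{j+1})$.

Given $b_0,\dots,b_j$, choose $i\in s(C_{j+1})\setminus s(C_j)$. The $\pi(\Lambda_{C_j})$-orbit of $i$ is infinite, so there is $g_j\in\Lambda_{C_j}$ with $\pi(g_j)i\notin s(C_{j+1})$. Put
$$b_{j+1}=g_jb_j-b_j.$$
Then $g_jC_{j+1}\subseteq\langle C_{j+2}\rangle$. Hence $\pi(g_j)i\in s(C_{j+2})\setminus s(C_{j+1})$, and the recursion continues. Since the inclusions are strict, every $b_j$ is nonzero.

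Put $u_j=g_j-1\in\mathrm{End}(K)$. Then $u_jb_j=b_{j+1}$, and $u_jb_l=0$ for $l<j$. Apply the left side of (3) to $b_0$. The identity permutation contributes $b_k$. For any other $\tau$, let $l$ be least with $\tau(l)\ne l$. Then $\tau(l)>l$, so $u_{\tau(l)}b_l=0$ and the term vanishes. Thus (3) gives $b_k=0$, a contradiction. ∎

### Proof of Theorem B

Let $\Phi$ be an $L_{\omega_1,\omega}$-sentence whose models consist of two disjoint named parts:

* a Hausdorff abelian group $K$ with $\sup_pr_p(K)<\infty$;
* a set whose elements are named by distinct constants $c_0,c_1,\dots$, carrying an arbitrary unary predicate.

The automorphism group of such a model is topologically isomorphic to $\mathrm{Aut}(K)$. By Lemma 7.2 and Fact 2.3, $\Phi$ is not Borel complete.

For a countable group $A$ that is not wide, let $n$ be least with $\sup_pr_p(nA)<\infty$. This $n$ is a Borel isomorphism invariant. Send $A$ to the model of $\Phi$ with group part $K(A)$ and with unary predicate coding $(n,\iota(A))$. By Lemma 7.1 and (2), this is a Borel reduction. Hence the class of groups that are not wide is not Borel complete.

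It follows that a Borel complete theory of abelian groups has a wide model. Conversely, a theory with a wide model is faithfully Borel complete, by Theorem A(1) applied to the complete theory of that model. ∎

### Proof of Theorem A(2)

Let $A$ be intermediate, and choose $n$ with $\sup_pr_p(nA)<\infty$. Since $A$ is not thin, $nA\ne pnA$ for infinitely many $p$. For these primes $A\ne pA$. So isomorphism is complete analytic by Proposition 6.1. The theory is not Borel complete by Theorem B. ∎

### Proof of Theorem A(3)

Fix $n$ such that $\sum_pr_p(nA)<\infty$ for the models $A$ of $T$. By Lemma 7.1 and (2), it suffices to show that isomorphism is Borel on countable Hausdorff groups $K$ with $\sum_pr_p(K)<\infty$.

Call a finite tuple $\bar a\in K^l$ *dense* if $\langle\bar a\rangle+mK=K$ for all $m\ge1$. It is enough to check this for prime $m$, so each such $K$ has a dense tuple. For dense $\bar a$ and $x\in K$, put
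$$c_{\bar a}(x)=\Big\{(m,\bar z): m\geq 1,\ \bar z\in\mathbb Z^l,\ x-\sum_iz_ia_i\in mK\Big\}.$$
For each $m$, the $m$-section of $c_{\bar a}(x)$ is nonempty. Since $K$ is Hausdorff, $c_{\bar a}$ is therefore injective. Moreover, the $m$-section of $c_{\bar a}(x+y)$ is the sum of the $m$-sections of $c_{\bar a}(x)$ and $c_{\bar a}(y)$. So the set of these codes determines $K$ up to isomorphism.

Consequently, $K\cong K'$ if and only if there are dense tuples $\bar a$ in $K$ and $\bar a'$ in $K'$, of the same length, with
$$\{c_{\bar a}(x):x\in K\}=\{c_{\bar a'}(x'):x'\in K'\}.$$
All quantifiers in this condition range over countable sets, so it is Borel. ∎
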